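\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{Topological cyclic homology and Thompson's group $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\Fin}{\mathcal{F}in}
\newcommand{\FCyc}{\mathcal{FC}yc}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\sma}{\wedge}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\holim}{\operatorname{holim}}
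\newcommand{\id}{\operatorname{id}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\trf}{\operatorname{trf}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{addendum}[theorem]{Addendum}
  \newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{abstract}
L\"uck, Reich, Rognes and Varisco asked whether the assembly map in
topological cyclic homology, for the family of finite subgroups, is rationally
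injective for Thompson's group~$T$. We show that the answer is yes over the
sphere spectrum and over the integers, and no over the field~$\bbF_p$. For
every connective ring spectrum whose ring of components is finite modulo~$p$
we give a necessary and sufficient condition in terms of projective modules.
When it holds, the assembly map is rationally injective for all groups in which
the centralizers of finite cyclic subgroups have almost finitely generated
homology. Both directions rest on commuting homotopy limits with smash products
up to torsion of bounded exponent.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a discrete group, let $p$ be a prime and let $\bfA$ be a connective
ring spectrum. The inclusions of the finite subgroups of $G$ induce the
\emph{assembly map} for topological cyclic homology
\begin{equation}\label{eq:asbl}
EG(\Fin)_+\sma_{\Or(G)}TC(\bfA[?];p)\to TC(\bfA[G];p).
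\end{equation}
We study its kernel for groups with infinitely many conjugacy classes of finite
subgroups. The main example is Thompson's group $T$ of orientation preserving
dyadic piecewise linear homeomorphisms of the circle. For $G=T$ and every
prime~$p$ we obtain the following.
\begin{enumerate}
\item If $\bfA$ is the sphere spectrum $\bbS$, then \eqref{eq:asbl} is injective
on all homotopy groups.
\item If $\bfA$ is $\bbZ$, or the ring of integers in any number field, then
\eqref{eq:asbl} is rationally injective.
\item If $\bfA$ is $\bbF_p$, then the kernel of \eqref{eq:asbl} contains an
element of infinite order in every positive odd degree.
\end{enumerate}

Some terminology is needed for the general statements. A map of spectra is
\emph{rationally injective} if it is injective on $\pi_j(-)\otimes\bbQ$ for
all~$j$. As in~\cite{LRRV19}, the spectrum $TC(-;p)$ is the homotopy limit of
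the fixed point spectra $THH(-)^{C_{p^n}}$ under the restriction and Frobenius
maps, and it is not completed at~$p$. Following~\cite{LRV}, we call an abelian
group \emph{almost trivial} if it has bounded exponent, and \emph{almost
finitely generated} if it is the sum of a finitely generated group and an
almost trivial one. An \emph{almost isomorphism} is a homomorphism with almost
trivial kernel and cokernel. Our hypothesis on $G$ is this:
\begin{enumerate}
\item[(H)] For every finite cyclic subgroup $C\subset G$ and every $s\ge0$, the
homology group $H_s(BZ_GC;\bbZ)$ of its centralizer is almost finitely
generated.
\end{enumerate}

L\"uck, Reich, Rognes and Varisco~\cite[Section~1]{LRRV19} prove that
\eqref{eq:asbl} is rationally injective if the centralizers of all finite
subgroups have almost finitely generated homology and if, in addition, there
are only finitely many conjugacy classes of finite subgroups. By work of
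Geoghegan and Varisco~\cite{GV}, the group $T$ satisfies the first assumption
and violates the second. This led to the following question, which is posed
in~\cite[Section~1]{LRRV19} and again in the survey~\cite{RV}.

\begin{question}\label{question}
Is the assembly map \eqref{eq:asbl} rationally injective for Thompson's
group~$T$?
\end{question}

The answer depends on the coefficients. Assume that the ring $\pi_0(\bfA)/p$ is
finite. Then $\Lambda=\pi_0(\bfA\pc)=\lim_r\pi_0(\bfA)/p^r$ is a
$\bbZ_p$-algebra that is finitely generated as a $\bbZ_p$-module. Let $W(k)$
denote the ring of Witt vectors of a field~$k$. Our condition on $\bfA$ says
that projective modules are determined by their generic fibers:
\begin{enumerate}
\item[(K)] For every finite field $k$ of characteristic $p$ the map
\[
K_0\bigl(\Lambda\otimes_{\bbZ_p}W(k)\bigr)\to
K_0\bigl(\Lambda\otimes_{\bbZ_p}W(k)[1/p]\bigr)
\]
is injective.
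\end{enumerate}

\begin{theorem}\label{the:main}
Let $\bfA$ be a connective ring spectrum such that $\pi_0(\bfA)/p$ is finite.
Then the following statements are equivalent:
\begin{enumerate}
\item Condition \textup{(K)} holds.
\item The assembly map \eqref{eq:asbl} is rationally injective for every group
$G$ that satisfies~\textup{(H)}.
\item The assembly map \eqref{eq:asbl} is rationally injective for $G=T$.
\item For $G=T$ and at least one odd $j\ge1$, the assembly map \eqref{eq:asbl}
is injective on $\pi_j(-)\otimes\bbQ$.
\end{enumerate}
\end{theorem}

We show in Section~\ref{sec:inj} that (i) implies~(ii), and we finish the proof
in Section~\ref{sec:T}. Two supplements are also proved in
Section~\ref{sec:inj}. The first is an integral statement.

\begin{addendum}\label{add:sphere}
If $G$ satisfies \textup{(H)} and $\bfA=\bbS$, then the assembly map
\eqref{eq:asbl} is injective on all homotopy groups.
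\end{addendum}

The second allows arbitrary coefficients. It shows that what matters in $T$ is
the size of the $p$-torsion, and not the number of conjugacy classes.

\begin{addendum}\label{add:bounded}
Suppose that $G$ satisfies \textup{(H)} and that the orders of its finite cyclic
$p$-subgroups are bounded. Then the assembly map \eqref{eq:asbl} is rationally
injective for every connective ring spectrum~$\bfA$.
\end{addendum}

In Section~\ref{sec:examples} we evaluate condition (K) and obtain the
following answers to Question~\ref{question}.

\begin{corollary}\label{cor:examples}
Let $G=T$.
\begin{enumerate}
\item The map \eqref{eq:asbl} is rationally injective if $\pi_0(\bfA)$ is the
ring of integers in a number field or in a finite extension of $\bbQ_p$, or the
integral group ring of a finite group. This includes $\bbS$, $\bbZ$, $ku$
and~$MU$.
\item It is not rationally injective if $\pi_0(\bfA)$ is a finite ring of order
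divisible by~$p$.
\item For the ring of Hurwitz quaternions it is rationally injective if and
only if $p$ is odd.
\end{enumerate}
\end{corollary}

We next describe the method and its relation to earlier work. Our starting
point is an idea of L\"uck, Reich and Varisco~\cite{LRV}: torsion of bounded
exponent, unlike arbitrary torsion, stays negligible when one passes to a
homotopy limit. They deduce that homotopy limits commute with smash products
over the orbit category up to almost isomorphism, provided that there are
finitely many orbit types and that the relevant homology groups are almost
finitely generated.

For $T$ their theorem applies only to subfamilies of $\Fin$ with finitely many
conjugacy classes. Such a subfamily is not closed under taking $p$-th roots, so
the splitting argument of~\cite{LRRV19} is not available. We replace $TC$ by
the homotopy fiber of $TC\to THH$ and compare it with a functor that depends
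only on the circle action. For the latter every subfamily splits off. The same
holds for the functor $C$ of B\"okstedt, Hsiang and Madsen~\cite{BHM}, and our
Proposition~\ref{pro:split} is modelled on the theorem about $C$
in~\cite[Theorem~1.19]{LRRV17}. Over $\bbS$ the comparison is an equivalence,
by the pullback square of~\cite{BHM}. For other coefficients we control the
error, again up to bounded exponent, by the approach of Antieau, Mathew, Morrow
and Nikolaus~\cite{AMMN} to Beilinson's fiber sequence~\cite{Beilinson}.

For the converse we use the theorem of~\cite{LRV} to produce elements in the
kernel. The group $T$ contains a Pr\"ufer group $P\cong\bbZ/p^\infty$. The space
$BP$ is rationally acyclic, but its $p$-completion is that of
$\mathbb{CP}^\infty$. If (K) fails, a computation of Bhatt, Morrow and
Scholze~\cite{BMS} leads to classes that exist only after completion and that
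die in the topological cyclic homology of~$\bfA[T]$. The commutation theorem
shows that for $T$ they exist before completion, and the Euler class of the
action on the circle shows that they have infinite order. By contrast, the
assembly map for the family of all cyclic subgroups is a $p$-adic equivalence
for every group; see Moselle~\cite[Corollary~2.9]{Moselle}.

\begin{remark}
Hypothesis (H) cannot be omitted from Theorem~\ref{the:main} or from the
addenda, because \eqref{eq:asbl} is not rationally injective for $G=\bbQ$ and
$\bfA=\bbS$; see~\cite[Remark~3.7]{LRRV17}. The bound in
Addendum~\ref{add:bounded} cannot be omitted, by
Corollary~\ref{cor:examples}~(ii). We do not give a criterion for $T$ when
$\pi_0(\bfA)/p$ is infinite.
\end{remark}

\section{Basics about topological cyclic homology}
\label{sec:TC}

We use the language of Nikolaus and Scholze~\cite{NS}. All limits and colimits
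of spectra are homotopy limits and colimits, and a discrete ring is identified
with its Eilenberg--Mac~Lane spectrum. A spectrum is \emph{$c$-connective} if
its homotopy groups vanish below degree~$c$. We write $X_\bbQ$ for the
rationalization of $X$, and $\bbS_p$ for~$\bbS\pc$.

In this paper a \emph{cyclotomic spectrum} is a bounded below spectrum $X$ with
an $S^1$-action and an equivariant map $\varphi\colon X\to X^{tC_p}$. Put
\[
TC(X;p)=\hofib\bigl(\varphi-\can\colon X^{hC_{p^\infty}}\to
(X^{tC_p})^{hC_{p^\infty}}\bigr).
\]
For $X=THH(\bfA)$ this agrees with the spectrum $TC(\bfA;p)$ of the
introduction~\cite[Theorem~II.4.10]{NS}. If $X$ is $p$-complete, then
$TC(X;p)$ is $p$-complete, and by~\cite[Section~II.4]{NS} we have
\begin{equation}\label{eq:TC}
TC(X;p)\simeq\hofib\bigl(\varphi-\can\colon X^{hS^1}\to(X^{tS^1})\pc\bigr).
\end{equation}
The functor $THH$ is symmetric monoidal. An exact functor
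$\Perf(\bfA)\to\Perf(\bfB)$ between categories of perfect modules induces a map
of cyclotomic spectra $THH(\bfA)\to THH(\bfB)$, and a direct sum of functors
induces the sum of the maps. In particular $THH$ is Morita invariant and
preserves finite products of ring spectra.

\begin{definition}
For a cyclotomic spectrum $X$ let
\[
\Phi(X)=\hofib\bigl(TC(X;p)\to X\bigr).
\]
For a bounded below spectrum $X$ with $S^1$-action let
\[
\Psi_0(X)=\hofib\bigl(\trf\colon\Sigma X_{hS^1}\to X\bigr)
\qquad\text{and}\qquad
\Psi(X)=\Psi_0(X)\pc,
\]
where $\trf$ is the circle transfer.
\end{definition}

These three functors are exact, and $\Psi_0$ preserves colimits. A
\emph{Frobenius lift} on $X$ is an equivariant factorization of $\varphi$
through $X^{hC_p}$.

\begin{lemma}\label{lem:Phi}
Let $X$ be a cyclotomic spectrum.
\begin{enumerate}
\item The spectra $\Phi(X)$ and $\Psi(X)$ are $p$-complete, and they do not
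change if $X$ is replaced by~$X\pc$.
\item If $X$ is $c$-connective, then $TC(X;p)$, $\Phi(X)$ and $\Psi(X)$ are
$(c-1)$-connective. The functors $\Phi/p$ and $\Psi/p$ preserve colimits of
connective objects.
\item If $X$ has a Frobenius lift, then $\Phi(X)\simeq\Psi(X)$, naturally for
maps that respect the lifts.
\item If $(X^{tS^1})\pc\simeq0$, then $\Phi(X)\simeq\Psi(X)$, naturally in
such~$X$.
\end{enumerate}
The assertions about $\Psi$ in \textup{(i)} and \textup{(ii)} hold for all
bounded below spectra with $S^1$-action.
\end{lemma}

\begin{proof}
The assertions about $\Psi$ in (i) and (ii) are immediate from the definition.

(i) The prime $p$ is invertible on the fiber $X'$ of $X\to X\pc$, and the circle
acts trivially on $\pi_*(X')$. Hence $(X')^{tC_p}\simeq0$ and
$(X')^{hC_{p^\infty}}\simeq X'$. This gives $\Phi(X')\simeq0$. Finally
$\Phi(X\pc)$ is the fiber of a map of $p$-complete spectra.

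(ii) By (i), $\Phi(X)$ is the fiber of $TC(X\pc;p)\to X\pc$. On connective
cyclotomic spectra, $p$-complete topological cyclic homology takes
$(-1)$-connective values and preserves colimits modulo~$p$;
see~\cite[Section~2, in particular Theorem~2.7]{CMM}. The claims follow.

(iii) We may assume that $X$ is $p$-complete. Let $\psi\colon X\to X$ be the map
underlying the lift. By~\cite[Proposition~IV.3.4]{NS}, which goes back
to~\cite{BHM}, there is a natural pullback square
\[
\begin{array}{ccc}
TC(X;p)&\longrightarrow&(\Sigma X_{hS^1})\pc\\
\big\downarrow&&\big\downarrow{\scriptstyle\trf}\\
X&\xrightarrow{\ \id-\psi\ }&X
\end{array}
\]
whose left vertical map is the canonical one. Compare the vertical fibers.

(iv) We may again assume that $X$ is $p$-complete. By \eqref{eq:TC} and the norm
sequence, the maps $TC(X;p)\to X^{hS^1}\leftarrow(\Sigma X_{hS^1})\pc$ are
equivalences over~$X$.
\end{proof}

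For a groupoid $\calg$ let
\[
Y(\calg)=\Sigma^\infty\map(S^1,B\calg)_+.
\]
The $p$-fold cover of the circle makes this a cyclotomic spectrum with a
natural Frobenius lift, and there is a natural equivalence of cyclotomic
spectra
\[
THH(\bfA[\calg])\simeq THH(\bfA)\sma Y(\calg);
\]
see~\cite[Sections~IV.2 and~IV.3]{NS}. For a group $G$ the components of the
free loop space correspond to the conjugacy classes~$[g]$. The component of
$[g]$ is equivalent to $BZ_G\langle g\rangle$, and the Frobenius lift sends it
to the component of~$[g^p]$.

We also need the subfunctors $Y^\reg\subset Y^\fin\subset Y$. The functor
$Y^\fin$ consists of the loops of finite order, and $Y^\reg$ of the loops of
finite order prime to~$p$. Both take values in cyclotomic spectra. Since $g$
has finite order if and only if $g^p$ does, $Y^\fin(G)$ is a cyclotomic summand
of~$Y(G)$.

\section{Basics about assembly maps}
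\label{sec:asbl}

A \emph{homotopy functor} is a functor on groupoids that preserves
equivalences. For a $G$-set $S$ let $\calg^G(S)$ be its transport groupoid.
Given a family $\calf$ of subgroups of $G$ and a homotopy functor $\bfE$ with
values in spectra, put
\[
\bfH^G(\calf;\bfE)=EG(\calf)_+\sma_{\Or(G)}\bfE(\calg^G(?)).
\]
This is the colimit of the spectra $\bfE(\calg^G(G/H))\simeq\bfE(H)$ over the
orbits $G/H$ with $H\in\calf$; see~\cite{DL}. In this form the definition also
applies to functors with values in connective spectra with $S^1$-action, or in
connective cyclotomic spectra. The \emph{assembly map} is the natural map
$\bfH^G(\calf;\bfE)\to\bfE(G)$. If no family is mentioned, we mean
$\calf=\Fin$. The family of finite cyclic subgroups is denoted by~$\FCyc$.

The first lemma is well known; compare~\cite[Theorem~6.1]{LRRV17}.

\begin{lemma}\label{lem:loops}
The assembly map identifies $\bfH^G(\calf;Y)$ with the part of $Y(G)$ given by
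the components $[g]$ with $\langle g\rangle\in\calf$. The same holds for
$Y^\fin$ and~$Y^\reg$.
\end{lemma}

\begin{proof}
The free loop space of $B\calg^G(S)$ is naturally equivalent to
$\bigl(\coprod_{g\in G}S^{\langle g\rangle}\bigr)_{hG}$. Passing to the colimit
replaces $S$ by $EG(\calf)$. The space $EG(\calf)^{\langle g\rangle}$ is
contractible if $\langle g\rangle\in\calf$, and empty otherwise. For the two
subfunctors restrict the order of~$g$.
\end{proof}

Here is the form in which we use the commutation theorem.

\begin{theorem}[L\"uck--Reich--Varisco]\label{the:LRV}
Suppose that $G$ satisfies \textup{(H)}. Let $\calf\subset\FCyc$ be a family
with finitely many conjugacy classes. Let $\bfE$ be a homotopy functor whose
values are $p$-complete and uniformly bounded below. Then the completion map
\[
\bfH^G(\calf;\bfE)\to\bfH^G(\calf;\bfE)\pc
\]
induces almost isomorphisms on all homotopy groups.
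\end{theorem}

\begin{proof}
This is the canonical map
$\bfH^G(\calf;\holim_r\bfE/p^r)\to\holim_r\bfH^G(\calf;\bfE/p^r)$. We
apply~\cite[Theorem~1.2 and Addendum~1.3]{LRV}. The indexing category of a
tower has a one-dimensional classifying space, and the spectra $\bfE/p^r$ are
uniformly bounded below. The complex $EG(\calf)$ has finite isotropy groups and
finitely many orbit types. The quotients $Z_GH\backslash EG(\calf)^H$ have
almost finitely generated homology by (H) and~\cite[Proposition~1.7]{LRV}.
These are the hypotheses (A) to~(D) of that theorem.
\end{proof}

\begin{proposition}\label{pro:split}
If $G$ satisfies \textup{(H)}, then the assembly map is rationally injective for
each of the following functors:
\begin{enumerate}
\item $\Psi(M\sma Y)$, where $M$ is a connective spectrum with $S^1$-action;
\item $\Phi(M\sma Y^\reg)$, where $M$ is a connective cyclotomic spectrum.
\end{enumerate}
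\end{proposition}

\begin{proof}
Write the functor as $\Theta(X)$, where $\Theta=\Psi$ and $X=M\sma Y$ in
case~(i), and $\Theta=\Phi$ and $X=M\sma Y^\reg$ in case~(ii). Let
$\calf\subset\FCyc$ be a family with finitely many conjugacy classes. By
Lemma~\ref{lem:Phi} its assembly map factors as
\[
\bfH^G(\calf;\Theta(X))\to\bfH^G(\calf;\Theta(X))\pc\simeq
\Theta\bigl(\bfH^G(\calf;X)\bigr)\to\Theta(X(G)).
\]
The first map is a rational equivalence by Theorem~\ref{the:LRV}. By
Lemma~\ref{lem:loops} the map $\bfH^G(\calf;X)\to X(G)$ has an
$S^1$-equivariant retraction, which collapses the remaining components. In
case~(ii) this retraction is cyclotomic, because
$\langle g^p\rangle=\langle g\rangle$ when the order of $g$ is prime to~$p$. So
in both cases the assembly map for $\calf$ is rationally injective. The same
follows for $\FCyc$, which is the directed union of these families.

If $G$ is finite and $\calf=\FCyc$, then $\bfH^G(\calf;X)\to X(G)$ is an
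equivalence, and the argument shows that the assembly map for $\Theta(X)$ is a
rational equivalence. Apply this to the finite subgroups of a general~$G$. The
transitivity principle~\cite[Section~2]{RV}, which is an induction over the
cells of $EG(\Fin)$, then shows that
$\bfH^G(\FCyc;\Theta(X))\to\bfH^G(\Fin;\Theta(X))$ is a rational equivalence.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\bfA$ be a connective ring spectrum and $M=THH(\bfA)$. If the assembly map
for $\Phi(M\sma Y)$ or for $\Phi(M\sma Y^\fin)$ is injective on homotopy
groups, then so is \eqref{eq:asbl}. The same holds for rational injectivity.
\end{lemma}

\begin{proof}
The functors $Y^\fin$ and $Y$ agree on finite groups, and $Y^\fin(G)$ is a
cyclotomic summand of~$Y(G)$. So we may use $X=M\sma Y^\fin$ in place of
$M\sma Y$ throughout. Assembly gives a map of long exact sequences associated
to $\Phi(X)\to TC(X;p)\to X$. The assembly map for $X$ is an equivalence by
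Lemma~\ref{lem:loops}. Now apply the Four Lemma.
\end{proof}

\section{Almost trivial spectra and reduction modulo $p$}
\label{sec:almost}

In this section we compare $\Phi$ and $\Psi$ for cyclotomic spectra without a
Frobenius lift. Both functors involve a completion, so they do not preserve
rational equivalences. This is why bounded exponents are needed.

Call a spectrum \emph{almost trivial} if it is bounded below and each of its
homotopy groups is almost trivial. An ordinary spectrum is given the trivial
cyclotomic structure when it is smashed with a cyclotomic one.

\begin{lemma}\label{lem:almost}
\begin{enumerate}
\item Almost trivial spectra are closed under fibers, $p$-completion, homotopy
orbits of $S^1$-actions, and smash products with bounded below spectra. In
particular $\Psi(N\sma X)$ is almost trivial if $N$ is almost trivial and $X$
is bounded below.
\item Let $X$ be a cyclotomic spectrum and let $Q$ be a bounded below spectrum
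with finitely generated homotopy groups. Then
$\Phi(X)\sma Q\simeq\Phi(X\sma Q)$ and $TC(X;p)\sma Q\simeq TC(X\sma Q;p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Almost trivial groups form a Serre class. The spectral sequences for smash
products and for homotopy orbits have finitely many nonzero terms in each total
degree, and these terms are almost trivial. Completion replaces each homotopy
group by its $p$-primary part.

(ii) For finite $Q$ this follows from exactness. In general $Q$ has finite
skeleta, and we use the connectivity estimate of Lemma~\ref{lem:Phi}~(ii).
\end{proof}

We quote two results from~\cite[Sections~2 and~3]{AMMN}. The second extends a
theorem of Geisser and Hesselholt~\cite{GH} on discrete rings.

\begin{theorem}[Antieau--Mathew--Morrow--Nikolaus]\label{the:AMMN}
\begin{enumerate}
\item There is a fiber sequence of cyclotomic spectra
$D\to H\bbZ\to THH(\bbF_p)$ such that $((X\sma D)^{tS^1})\pc\simeq0$ for every
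cyclotomic spectrum~$X$.
\item Let $\bfR\to\bfR'$ be a map of connective $\bbF_p$-algebra spectra that
is surjective on $\pi_0$ with nilpotent kernel. Then the fiber of
$TC(\bfR;p)\to TC(\bfR';p)$ is almost trivial.
\end{enumerate}
\end{theorem}

We abbreviate $\overline X=X\sma THH(\bbF_p)$. The next proposition is the
version for $\Phi$ of Beilinson's fiber sequence, and its proof
follows~\cite{AMMN}.

\begin{proposition}\label{pro:sequence}
There is a fiber sequence
\[
\Psi(X)_\bbQ\xrightarrow{\ b\ }\Phi(X)_\bbQ\to TC(\overline X;p)_\bbQ
\]
that is natural in the cyclotomic spectrum~$X$.
\end{proposition}

\begin{proof}
Theorem~\ref{the:AMMN}~(i) and Lemma~\ref{lem:Phi}~(iv) give a natural fiber
sequence
\[
\Psi(X\sma D)\to\Phi(X\sma H\bbZ)\to\Phi(\overline X).
\]
The cofibers of $D\to H\bbZ$ and of $\bbS\to H\bbZ$ are connective with finite
homotopy groups. So by Lemma~\ref{lem:almost} the maps
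\[
\Psi(X\sma D)\to\Psi(X\sma H\bbZ)\leftarrow\Psi(X)
\qquad\text{and}\qquad
\Phi(X)\to\Phi(X\sma H\bbZ)
\]
are rational equivalences. The same is true for
$\Phi(\overline X)\to TC(\overline X;p)$, since $\overline X_\bbQ\simeq0$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $X_0\to X_1\to X_2$ be a cofiber sequence of homotopy functors with values
in connective cyclotomic spectra, and let $G$ be a group. Assume:
\begin{enumerate}
\item[(a)] The assembly maps for $\Phi(X_0)$ and $\Psi(X_2)$ are rationally
injective.
\item[(b)] We have $TC(\overline{X_2(K)};p)_\bbQ\simeq0$ if $K$ is $G$ or a
finite subgroup of~$G$.
\item[(c)] The map $\Psi(X_0(G))\to\Psi(X_1(G))$ is rationally injective.
\end{enumerate}
Then the assembly map for $\Phi(X_1)$ is rationally injective.
\end{lemma}

\begin{proof}
All homotopy groups in this proof are rationalized. By (b) the map $b$ is an
equivalence for each of the spectra $X_2(K)$. Together with (a) this shows that
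the assembly map for $\Phi(X_2)$ is injective.

By (c) the connecting map $\pi_{j+1}\Psi(X_2(G))\to\pi_j\Psi(X_0(G))$ is zero.
The transformation $b$ commutes with connecting maps and is surjective for
$X_2(G)$. Hence the connecting map for $\Phi$ is zero too, and
$\pi_j\Phi(X_0(G))\to\pi_j\Phi(X_1(G))$ is injective.

Let $z\in\pi_j\bfH^G(\Fin;\Phi(X_1))$ lie in the kernel of the assembly map.
Its image in $\pi_j\bfH^G(\Fin;\Phi(X_2))$ vanishes by the first paragraph. So
$z$ comes from an element $z_0\in\pi_j\bfH^G(\Fin;\Phi(X_0))$. By the second
paragraph $z_0$ maps to zero in $\pi_j\Phi(X_0(G))$, and (a) gives $z_0=0$.
\end{proof}

\section{Injectivity of the assembly map}
\label{sec:inj}

We now prove the positive results, beginning with the sphere spectrum.

\begin{proof}[Proof of Addendum~\ref{add:sphere}]
By Lemmas~\ref{lem:reduction} and~\ref{lem:Phi}~(iii) it is enough to show that
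the assembly map for $\Psi(Y)$ is injective on homotopy groups.

If a spectrum $E$ has almost finitely generated homotopy groups, then the
natural map $E\sma\bbS_p\to E\pc$ is an equivalence, and both sides have
homotopy groups $\pi_*(E)\otimes\bbZ_p$. This applies to $\Psi_0(Y(H))$ for
every finite group~$H$. Since $\Psi_0$ preserves colimits,
Lemma~\ref{lem:loops} gives
\[
\bfH^G(\Fin;\Psi(Y))\simeq\bigvee_{[g]}\Psi_0(Y_g)\sma\bbS_p.
\]
Here $[g]$ runs over the conjugacy classes of elements of finite order, and
$Y_g\simeq\Sigma^\infty BZ_G\langle g\rangle_+$ is the corresponding
$S^1$-equivariant summand of~$Y(G)$.

Almost finitely generated groups form a Serre class~\cite[Lemma~4.1]{LRV}. So
(H), the Atiyah--Hirzebruch spectral sequence and the homotopy orbit spectral
sequence show that $\Psi_0(Y_g)$ has almost finitely generated homotopy groups.
Hence $\Psi_0(Y_g)\sma\bbS_p\simeq\Psi(Y_g)$. The assembly map, followed by the
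projections $\Psi(Y(G))\to\Psi(Y_g)$, therefore induces the inclusion
\[
\bigoplus_{[g]}\pi_*\Psi(Y_g)\to\prod_{[g]}\pi_*\Psi(Y_g).\qedhere
\]
\end{proof}

For Theorem~\ref{the:main} we approximate $\bfA$ by unramified extensions of
the sphere. Let $k$ be a finite field of characteristic~$p$. The Teichm\"uller
map exhibits $W(k)$ as a direct factor of $\bbZ_p[k^\times]$. Let $\epsilon$ be
the corresponding idempotent, and let
$\bbS_k=\bbS_p[k^\times][\epsilon^{-1}]$ be the corresponding direct factor of
$\bbS_p[k^\times]$. Then $\pi_0(\bbS_k)=W(k)$ and $\bbS_k\sma\bbF_p\simeq k$.
Moreover
\begin{equation}\label{eq:retract}
THH(\bbS_k)\pc\ \text{ is a cyclotomic summand of }\ Y(k^\times)\pc.
\end{equation}
The order of $k^\times$ is prime to $p$, so the spectrum $Y(k^\times)\pc$ is a
finite wedge of copies of~$\bbS_p$. Thus the homotopy groups of
$THH(\bbS_k)\pc$ are $W(k)$ in degree zero and finite in positive degrees.

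\begin{lemma}\label{lem:approx}
Let $\bfA$ be a connective ring spectrum with $\pi_0(\bfA)/p$ finite, and put
$M=THH(\bfA\pc)$. There are finite fields $k_1,\dots,k_r$ and a map of
cyclotomic spectra
\[
\iota\colon M_0=\bigvee_{i=1}^rTHH(\bbS_{k_i})\to M
\]
with the following properties.
\begin{enumerate}
\item For every group $K$ the map
$TC(\overline{M_0}\sma Y(K);p)\to TC(\overline M\sma Y(K);p)$ is a rational
equivalence.
\item If \textup{(K)} holds, then $\pi_0(\iota)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $\overline\Lambda$ of $\Lambda$ by its Jacobson radical is a
finite semisimple $\bbF_p$-algebra, say
$\overline\Lambda=\prod_{i=1}^rM_{n_i}(k_i)$. Since idempotents lift, there are
finitely generated projective $\bfA\pc$-modules $Q_i$ that reduce to the simple
$\overline\Lambda$-modules. The ring spectrum $\End(Q_i)$ is a connective
$p$-complete $\bbS_p$-algebra. Its $\pi_0$ is a local ring, finite over
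$\bbZ_p$, with residue field~$k_i$.

The surjection $(\pi_0\End(Q_i))^\times\to k_i^\times$ has a pro-$p$ kernel, so
it splits. The splitting lifts to a pointed map
$Bk_i^\times\to BGL_1(\End(Q_i))$, because the obstructions lie in the higher
cohomology of $k_i^\times$ with $p$-local coefficients. We obtain a map of ring
spectra $\bbS_p[k_i^\times]\to\End(Q_i)$. It sends $\epsilon$ to an idempotent
with residue class~$1$, hence to~$1$. Therefore it factors through
$\bbS_{k_i}$. The resulting functors $\Perf(\bbS_{k_i})\to\Perf(\bfA\pc)$,
which send $\bbS_{k_i}$ to~$Q_i$, define~$\iota$.

(i) The composite
\[
\bigvee_iTHH(k_i)\simeq\overline{M_0}\to\overline M\simeq
THH(\bfA\sma\bbF_p)\to THH(\overline\Lambda)
\]
is induced by the Morita equivalence between $\prod_ik_i$ and
$\overline\Lambda$. So it is an equivalence, and it remains one after smashing
with~$Y(K)$. The map $(\bfA\sma\bbF_p)[K]\to\overline\Lambda[K]$ is surjective
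on $\pi_0$ with nilpotent kernel. The claim follows from
Theorem~\ref{the:AMMN}~(ii).

(ii) The map $\pi_0(\iota)\colon\bigoplus_iW(k_i)\to\Lambda/[\Lambda,\Lambda]$
is $\bbZ_p$-linear. It sends $w\in W(k_i)$ to the Hattori--Stallings trace of
$w$ acting on $\pi_0(Q_i)$. Choose a finite field $k$ into which all $k_i$
embed. Put $L=W(k)[1/p]$ and $\Gamma=\Lambda\otimes_{\bbZ_p}L$. It suffices to
prove injectivity after tensoring with~$L$.

The source then has a basis consisting of the primitive idempotents
$e_{i,\tau}$ of the rings $W(k_i)\otimes_{\bbZ_p}W(k)$, indexed by the
embeddings $\tau\colon k_i\to k$. The element $e_{i,\tau}$ maps to the
Hattori--Stallings rank of the projective module
\[
Q_{i,\tau}=e_{i,\tau}\bigl(\pi_0(Q_i)\otimes_{\bbZ_p}W(k)\bigr).
\]
These modules reduce to the distinct simple modules over
$\overline\Lambda\otimes k=\prod_{i,\tau}M_{n_i}(k)$. So they are linearly
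independent in $K_0(\Lambda\otimes_{\bbZ_p}W(k))$, and by (K) they remain
independent in $K_0(\Gamma)$. Finally the rank map
$K_0(\Gamma)\otimes L\to\Gamma/[\Gamma,\Gamma]$ is injective. To see this,
divide $\Gamma$ by its radical and pass to a simple factor. There $K_0$ is
infinite cyclic, and the regular representation shows that $1$ is not a sum of
commutators, because $L$ has characteristic zero.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)} in
Theorem~\ref{the:main}]
Let $M'$ be the cofiber of the map $\iota$ of Lemma~\ref{lem:approx}. By
Lemmas~\ref{lem:reduction} and~\ref{lem:Phi}~(i) it suffices to show that the
assembly map for $\Phi(M\sma Y)$ is rationally injective. We check the
assumptions of Lemma~\ref{lem:comparison} for the sequence
\[
M_0\sma Y\to M\sma Y\to M'\sma Y.
\]

(a) By Lemma~\ref{lem:Phi}~(iii) the functors $\Phi(Y(k_i^\times)\sma Y)$ and
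$\Psi(Y(k_i^\times)\sma Y)$ are equivalent. By \eqref{eq:retract} the functor
$\Phi(M_0\sma Y)$ is a retract of their wedge over~$i$. So
Proposition~\ref{pro:split}~(i) covers both $\Phi(M_0\sma Y)$ and
$\Psi(M'\sma Y)$.

(b) This is Lemma~\ref{lem:approx}~(i).

(c) By Lemma~\ref{lem:approx}~(ii), $\pi_0(\iota)$ is an injection of a free
$\bbZ_p$-module into a finitely generated one. Hence there is a homomorphism
$\rho\colon\pi_0(M)\to\pi_0(M_0)$ such that $\rho\circ\pi_0(\iota)$ is
multiplication by a power of~$p$. Consider the $S^1$-equivariant composite
\[
M_0\xrightarrow{\ \iota\ }M\to H\pi_0(M)\xrightarrow{\ \rho\ }H\pi_0(M_0).
\]
The $p$-completion of its fiber has finite homotopy groups. By
Lemma~\ref{lem:almost}~(i) the composite induces a rational equivalence on
$\Psi(-\sma Y(G))$. Therefore $\iota$ induces a rationally injective map.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add:bounded}]
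Put $M=THH(\bfA)$, and let $X_2$ be the cofiber of
\[
X_0=M\sma Y^\reg\to X_1=M\sma Y^\fin.
\]
By Lemma~\ref{lem:reduction} it suffices to check the assumptions of
Lemma~\ref{lem:comparison}. Morphisms in $\Or(G)$ induce faithful functors of
transport groupoids, so they preserve the order of a loop. Hence, as functors
from $\Or(G)$ to spectra with $S^1$-action, $X_1\simeq X_0\vee X_2$ is a
summand of $M\sma Y$. This gives~(c). Together with
Proposition~\ref{pro:split} it gives~(a).

For (b), let first $H=H'\times H''$ be a finite cyclic group, where $H''$ is
its Sylow $p$-subgroup. Put $\bfR=(\bfA\sma\bbF_p)[H']$. We have
$Y^\reg(H)\simeq Y(H')\sma BH''_+$. So by Lemma~\ref{lem:almost}~(ii) the
spectrum $TC(\overline{X_2(H)};p)$ is the cofiber of
\begin{equation}\label{eq:cyclic}
TC(\bfR;p)\sma BH''_+\to TC(\bfR[H''];p).
\end{equation}
Both sides map compatibly to $TC(\bfR;p)$, and both of these maps have almost
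trivial fibers, by Lemma~\ref{lem:almost}~(i) and
Theorem~\ref{the:AMMN}~(ii). Thus the cofiber of \eqref{eq:cyclic} is almost
trivial. This argument works for every connective $\bbF_p$-algebra
spectrum~$\bfR$, and \eqref{eq:cyclic} is natural in~$\bfR$. All the algebras
$(\bfA\sma\bbF_p)[H']$ are retracts of the single algebra
$(\bfA\sma\bbF_p)[\bigoplus_{m\ge1}\bbZ/m]$. By hypothesis only finitely many
isomorphism types of $H''$ occur in~$G$. So for each $j$ there is one nonzero
integer that annihilates $\pi_jTC(\overline{X_2(H)};p)$ for all finite cyclic
subgroups $H\subset G$.

Now let $K$ be any subgroup of~$G$. The equivariant Atiyah--Hirzebruch spectral
sequence shows that $\bfH^K(\FCyc;TC(\overline{X_2};p))$ is almost trivial.
Hence so is its $p$-completion. By Lemmas~\ref{lem:Phi}~(ii)
and~\ref{lem:loops} this completion is $TC(\overline{X_2(K)};p)$.
\end{proof}

\section{Thompson's group $T$}
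\label{sec:T}

In this section we construct elements in the kernel of the assembly map when
(K) fails. We start with the facts about $T$ that we use.

Every finite subgroup of $T$ is cyclic, there is exactly one conjugacy class of
subgroups of each finite order, and the centralizers of finite subgroups have
finitely generated homology in each degree~\cite{GV}. In particular $T$
satisfies~(H). It also follows that every subgroup of order $m$ lies in a
subgroup of order~$mp$. So for every $n$ prime to $p$ there is a subgroup
\begin{equation}\label{eq:subgroup}
C\times P\subset T\qquad\text{with}\qquad C\cong\bbZ/n,\quad
P\cong\bbZ/p^\infty.
\end{equation}
A finite group of orientation preserving homeomorphisms of the circle is
conjugate to a group of rotations. Hence the rotation number, which is
invariant under conjugation, embeds each finite subgroup $H\subset T$ into
$\bbQ/\bbZ$. The Euler class $e\in H^2(BT;\bbZ)$ of the action on the circle
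restricts to the element of
$H^2(BH;\bbZ)\cong\operatorname{Hom}(H,\bbQ/\bbZ)$ given by this embedding; see
for example~\cite{Ghys}. Thus $e$ restricts on $P$ to the Euler class of a
faithful character, and the map $e\colon BP\to\mathbb{CP}^\infty$ is an
isomorphism on homology modulo~$p$.

\begin{lemma}\label{lem:BMS}
We have $\pi_jTC(\bbF_p[P];p)=0$ for all odd $j\ge1$.
\end{lemma}

\begin{proof}
The ring $S=\bbF_p[P]\cong\bbF_p[t^{1/p^\infty}]/(t-1)$ is the quotient of a
perfect ring by a non-zero-divisor, so it is quasiregular semiperfect. For such
a ring the spectra $THH(S)^{hS^1}$ and $THH(S)^{tS^1}$ have homotopy only in
even degrees, and $\varphi-\can$ is surjective in positive degrees;
see~\cite[Sections~7 and~8]{BMS}. Now use~\eqref{eq:TC}.
\end{proof}

Let $\bfB$ be a connective ring spectrum. A finitely generated projective
$\bfB$-module defines a functor $\Perf(\bbS)\to\Perf(\bfB)$. In this way an
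element $x\in K_0(\pi_0\bfB)$ defines a map of cyclotomic spectra
$x\colon\bbS\to THH(\bfB)$, up to homotopy and naturally in~$\bfB$.

\begin{lemma}\label{lem:vanishing}
Suppose that $x$ maps to zero in $K_0(\pi_0(\bfB)[1/p])$. Then for all odd
$j\ge1$ the map
\[
x_*\colon\pi_j\Phi(Y(P))\otimes\bbQ\to\pi_j\Phi(THH(\bfB)\sma Y(P))\otimes\bbQ
\]
is zero.
\end{lemma}

\begin{proof}
Put $N=THH(\bfB)$. By Proposition~\ref{pro:sequence} and Lemma~\ref{lem:BMS}
the map $b\colon\pi_j\Psi(Y(P))\otimes\bbQ\to\pi_j\Phi(Y(P))\otimes\bbQ$ is
surjective. Since $b$ is natural, it suffices to prove the claim with $\Psi$ in
place of~$\Phi$. Then only the $S^1$-equivariant map underlying $x$ matters.

By assumption the composite
$\bbS\xrightarrow{x}N\to N[1/p]\simeq THH(\bfB[1/p])$ is equivariantly
null-homotopic. Let $N'=\tau_{\le j+1}N$ be the Postnikov truncation. It has
only finitely many nonzero homotopy groups, so
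$(N')^{hS^1}[1/p]\simeq(N'[1/p])^{hS^1}$. Hence the class of $x$ in
$\pi_0((N')^{hS^1})$ is annihilated by a power of~$p$. The same power
annihilates the induced map $\pi_j\Psi(Y(P))\to\pi_j\Psi(N'\sma Y(P))$. By
Lemma~\ref{lem:Phi}~(ii) the map
$\pi_j\Psi(N\sma Y(P))\to\pi_j\Psi(N'\sma Y(P))$ is injective, and the claim
follows.
\end{proof}

The spectrum $TC(-;p)$ is the fiber of $\id-F$ on $TR(-;p)$, the limit of the
fixed point spectra under the restriction maps. The unit of $\pi_0TR(\bbS;p)$
therefore has a boundary in $\pi_{-1}TC(\bbS;p)$. Since $\pi_{-1}(\bbS)=0$, we
can lift it to an element
\[
\partial\in\pi_{-1}\Phi(\bbS).
\]

\begin{lemma}\label{lem:boundary}
Let $R$ be a finite semisimple $\bbF_p$-algebra. Then $\pi_{-1}TC(R;p)$ is a
finitely generated free $\bbZ_p$-module. The map $K_0(R)\to\pi_{-1}TC(R;p)$
that sends $x$ to the image of $x_*\partial$ is injective.
\end{lemma}

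\begin{proof}
By Morita invariance we may assume that $R$ is a finite field~$k$. Then
$\pi_0TR(k;p)=W(k)$, and $F$ is the Frobenius automorphism~\cite{HM}. So
$\pi_{-1}TC(k;p)$ is the cokernel of $\id-F$ on $W(k)$, which the trace
identifies with~$\bbZ_p$. The class $[k]\in K_0(k)$ maps to the trace of~$1$,
which is $[k:\bbF_p]\ne0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{the:main}]
We know that (i) implies~(ii). Since $T$ satisfies (H), (ii) implies~(iii), and
clearly (iii) implies~(iv). Assume now that (K) fails, and let $j=2i-1$ with
$i\ge1$. We must find an element of infinite order in $\pi_j$ of the source of
\eqref{eq:asbl} for $G=T$ whose image has finite order. Write $\bfE$ for the
functor $\Phi(THH(\bfA)\sma Y)$, and $\overline\Lambda$ for the quotient of
$\Lambda$ by its Jacobson radical.

\emph{The coefficient.} The ring $W(k)$ is a direct factor of
$\bbZ_p[k^\times]$. So there are a cyclic group $C$ of order $n$ prime to $p$
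and a nonzero element $x\in K_0(\Lambda[C])$ that maps to zero in
$K_0(\Lambda[C][1/p])$. Embed $C\times P$ into $T$ as in \eqref{eq:subgroup},
and identify $C$ with $\frac1n\bbZ/\bbZ$ by the rotation number. Put
$\bfB=\bfA\pc[C]$ and
\[
\xi=x_*\partial\in\pi_{-1}\Phi(THH(\bfB))\cong\pi_{-1}\bfE(C).
\]
For $m\ge1$ let
\[
V_m=\pi_{-1}TC\bigl(\overline\Lambda[\tfrac1m\bbZ/\bbZ];p\bigr),
\qquad\text{and let}\qquad V=\colim_mV_m\otimes\bbQ,
\]
where the colimit is taken with respect to divisibility. The semisimple ring
$\overline\Lambda[C]$ is the quotient of $\Lambda[C]$ by its radical, and the
two rings have the same $K_0$. By Lemma~\ref{lem:boundary} the image
$\overline\xi$ of $\xi$ in the free $\bbZ_p$-module $V_n$ is not zero.

If $n$ divides $m$, then $\overline\Lambda[\frac1m\bbZ/\bbZ]$ is a sum of $m/n$
copies of $\overline\Lambda[C]$ as a bimodule over $\overline\Lambda[C]$. So the
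map $V_n\to V_m$, followed by restriction of scalars, is multiplication
by~$m/n$. It follows that $V_n\to V$ is injective.

\emph{The detecting maps.} Let $\calf$ be the family of subgroups of $T$ whose
order divides~$n$. It has finitely many conjugacy classes. On the orbits $T/H$
with $H\in\calf$ there are natural transformations
\[
\bfE\to TC(\bfA[?];p)\to TC(\overline\Lambda[?];p)\to\Sigma^{-1}HV_n,
\]
where the last functor is constant. The last map is the projection to the
lowest homotopy group, followed by the map induced by the rotation number. It
is natural because conjugation preserves rotation numbers.

The isotropy groups of $ET(\calf)$ have order prime to~$p$. So
$BT\to T\backslash ET(\calf)$ is an isomorphism on cohomology with coefficients
in $\bbZ_{(p)}$, and $e^i$ defines a class on $T\backslash ET(\calf)$. We
obtain a map
\[
d\colon\bfH^T(\calf;\bfE)\to(T\backslash ET(\calf))_+\sma\Sigma^{-1}HV_n
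\xrightarrow{\ e^i\ }\Sigma^{j}HV_n.
\]
Its target is $p$-complete, so $d$ extends to $\bfH^T(\calf;\bfE)\pc$. The same
construction with rational coefficients gives a map
\[
d'\colon\bfH^T(\Fin;TC(\bfA[?];p))\to\Sigma^jHV.
\]
The restriction of $d'$ to $\bfH^T(\calf;\bfE)$ is the composite of $d$ with
the map induced by $V_n\to V$.

\emph{The class.} Let $C\times P$ act on $EP$ through the projection to~$P$.
The isotropy groups of $T\times_{C\times P}EP$ lie in $\calf$, so this space
has a $T$-map to $ET(\calf)$. It induces a map
\[
u\colon BP_+\sma\bfE(C)\to\bfH^T(\calf;\bfE).
\]
The stable Hurewicz map of $\mathbb{CP}^\infty$ is a rational isomorphism, and
$e\colon BP\to\mathbb{CP}^\infty$ is a $p$-adic equivalence. So there is an
element $\beta\in\pi_{2i}((\Sigma^\infty BP_+)\pc)$ such that
$\langle e^i,\beta\rangle\in\bbZ_p$ is not zero. Define
\[
z=(u\pc)_*(\beta\sma\xi)\in\pi_j\bigl(\bfH^T(\calf;\bfE)\pc\bigr).
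\]
By construction $d_*(z)=\langle e^i,\beta\rangle\cdot\overline\xi$, which has
infinite order in~$V_n$.

The assembly map extends to $\bfH^T(\calf;\bfE)\pc$, because $\bfE(T)$ is
$p$-complete. By naturality of assembly in the coefficients and in the group,
its composite with $u\pc$ is the bottom row of the commutative diagram
\[
\begin{array}{ccccc}
(BP_+\sma\Phi(\bbS))\pc&\longrightarrow&\Phi(Y(P))\\
\big\downarrow{\scriptstyle x_*}&&\big\downarrow{\scriptstyle x_*}\\
(BP_+\sma\bfE(C))\pc&\longrightarrow&\bfE(C\times P)&\longrightarrow&\bfE(T).
\end{array}
\]
Here we use $\bfE(C\times P)\simeq\Phi(THH(\bfB)\sma Y(P))$. The element
$\beta\sma\xi$ is the image of $\beta\sma\partial$ under the left vertical map.
The right vertical map is rationally zero on $\pi_j$ by
Lemma~\ref{lem:vanishing}. So the image of $z$ in $\pi_j\bfE(T)$ has finite
order.

\emph{Removing the completion.} By Theorem~\ref{the:LRV} a nonzero integer
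multiple of $z$ lifts to an element $z'\in\pi_j\bfH^T(\calf;\bfE)$. Let $z''$
be the image of $z'$ in $\pi_j\bfH^T(\Fin;TC(\bfA[?];p))$. Then $d'_*(z'')$ is
a nonzero element of the rational vector space $V$, so $z''$ has infinite
order. The image of $z''$ under \eqref{eq:asbl} comes from the image of $z'$ in
$\pi_j\bfE(T)$, and hence has finite order. Thus (iv) fails.
\end{proof}

\begin{remark}
For $\bfA=\bbF_p$ we can take $n=1$ and $x=[\bbF_p]$. The proof then shows that
already the classical assembly map $BT_+\sma TC(\bbF_p;p)\to TC(\bbF_p[T];p)$
is not rationally injective, although $T$ has finitely generated homology in
each degree.
\end{remark}

\section{Examples of coefficient rings}
\label{sec:examples}

The following three examples, combined with Theorem~\ref{the:main}, prove
Corollary~\ref{cor:examples}.

\begin{example}
Suppose that $\Lambda$ is commutative and torsion-free. Then
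$\Lambda\otimes_{\bbZ_p}W(k)$ is a finite product of torsion-free local rings.
A class in $K_0$ is determined by its ranks on the factors, and these can be
read off after inverting~$p$. So (K) holds. This covers the rings of integers
in number fields and in finite extensions of~$\bbQ_p$.

Condition (K) also holds for $\Lambda=\bbZ_p[H]$ with $H$ a finite group. This
is the classical fact that two finitely generated projective $W(k)[H]$-modules
are isomorphic if they become isomorphic after inverting~$p$;
see~\cite[Section~16.1]{Serre}.
\end{example}

\begin{example}
If $\pi_0(\bfA)$ is finite of order divisible by $p$, then $\Lambda$ is a
nonzero finite ring with $\Lambda[1/p]=0$. Since $K_0(\Lambda)\ne0$, condition
(K) fails.
\end{example}

\begin{example}
Let $\bfA$ be the ring of Hurwitz quaternions. For odd $p$ we have
$\Lambda\cong M_2(\bbZ_p)$, and (K) holds by Morita invariance. For $p=2$ the
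ring $\Lambda$ is the maximal order in the quaternion division algebra over
$\bbQ_2$, and its residue field is~$\bbF_4$. The ring
$\Lambda\otimes_{\bbZ_2}W(\bbF_4)$ has two simple modules, but it becomes a
matrix algebra over a field after inverting~$2$. So for $k=\bbF_4$ the map in
(K) has the form $\bbZ^2\to\bbZ$, and (K) fails. Thus the assembly map for $T$
can have a rational kernel even for an order in a division algebra of
characteristic zero. In this example the map in (K) is injective for
$k=\bbF_2$, so the field extensions in (K) are needed.
\end{example}

\end{document}
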